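\documentclass[a4paper,10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\LARGE\bf Epimorphisms and Hopficity of direct products\\[2pt] of solvable groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that a direct product of finitely generated solvable Hopfian groups is Hopfian, which answers a question of P.~M.~Neumann. More precisely, every surjective endomorphism of a direct product of finitely generated solvable groups has a power of the form $\theta\cdot\zeta$, where $\theta$ maps each factor onto itself and $\zeta$ is central. The product of two finitely generated Hopfian groups remains Hopfian if just one of them is virtually solvable. Finite generation is essential: we construct a countable solvable Hopfian group whose product with a group of order $48$ is not Hopfian. This answers negatively Hirshon's question on products with a finite group.

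The method is central mixing, which Der\'e and Vandermeersch established for monomorphisms of products of minimax groups. We first prove two statements about finitely generated abelian groups, then lift them to groups with finitely generated abelianization, and finally remove the mixing that comes from perfect subgroups.
\end{abstract}

\section{Introduction}

The Hopf property behaves badly under some of the simplest constructions of group theory. A group is \emph{Hopfian} if each of its surjective endomorphisms is injective. Let
\[
G=A\times B
\]
be a direct product. If $G$ is Hopfian, then clearly so are $A$ and $B$. The converse fails, already for torsion-free abelian groups of infinite rank, by examples of Corner \cite{Cor65}. The following question is due to P.~M.~Neumann and appears as Problem (S5) in the list of Baumslag, Myasnikov and Shpilrain \cite{BMS}.

\medskip
\noindent\textbf{Question 1.} \textit{If $A$ and $B$ are finitely generated solvable Hopfian groups, is $A\times B$ Hopfian?}
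\medskip

Finitely generated residually finite groups are Hopfian \cite{Mal40}, so the answer is positive when both factors are, for instance, polycyclic or metabelian. Finitely generated solvable groups need not be Hopfian in general \cite{Hal61}. For free products of finitely generated groups, the analogous question has a positive answer \cite{DN70}. Direct products of finitely generated groups can be much wilder: Tyrer Jones \cite{TJ74} found a non-trivial one that is isomorphic to its own square.

The closest earlier results are those of Hirshon. He proved in \cite{Hir69} that $A\times B$ is Hopfian if $A$ is Hopfian and $B$ is finite abelian. He proved the same if $A$ is Hopfian abelian and $B$ satisfies \textbf{Max-n}, the ascending chain condition on normal subgroups. He left the next question open, and returned to it in \cite{Hir70,Hir71,Hir72} under various extra hypotheses on the factors.

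\medskip
\noindent\textbf{Question 2.} \textit{If $A$ is Hopfian and $B$ is finite, is $A\times B$ Hopfian?}
\medskip

We know of no earlier answer to either question. The difficulty in both is that an endomorphism of $A\times B$ mixes the factors, so that it does not provide a surjective endomorphism of either one.

For automorphisms of finite groups, this mixing is understood \cite{BCM06,Bid08}: after permuting non-abelian indecomposable factors, an automorphism is diagonal up to a homomorphism into the center. Der\'e and Vandermeersch \cite{DV26} call this the \emph{Central Mixing Property}. They prove it for monomorphisms of products of virtually solvable minimax groups with suitably indecomposable $\mathbb Q$-algebraic hulls, and they deduce that such a product is co-Hopfian if its factors are. Their idea is to linearize the problem, to show with Fitting's lemma that the mixing is central, and then to show that central mixing does not affect surjectivity. We follow this plan for surjective endomorphisms, which we call \emph{epimorphisms} of the group.

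\subsection*{Main results}

We answer Question 1 positively in Theorem~\ref{thm:A} and extend this answer in Theorem~\ref{thm:B}. We answer Question 2 negatively in Theorem~\ref{thm:C}. All proofs are self-contained.

\paragraph{Solvable groups.} Our first theorem is a Central Mixing Property for powers of epimorphisms. It requires no indecomposability, linearity or residual finiteness.

\begin{letterthm}\label{thm:A}
Let $G=G_1\times\cdots\times G_r$ be a direct product of finitely generated solvable groups and let $\varphi$ be an epimorphism of $G$. Then there is an $n\geq1$ such that
\[
\varphi^n=\theta\cdot\zeta\colon\quad x\mapsto\theta(x)\zeta(x),
\]
where:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\theta=\Diag(\theta_1,\dots,\theta_r)$, and each $\theta_i$ is an epimorphism of $G_i$;
\item $\zeta$ is a homomorphism from $G$ to $Z(G)$.
\end{enumerate}
Moreover, $\Ker\varphi^n=\Ker\theta_1\times\cdots\times\Ker\theta_r$. In particular, $G$ is Hopfian if and only if every $G_i$ is Hopfian.
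\end{letterthm}

Two ingredients of \cite{DV26} have to be replaced. First, a non-Hopfian finitely generated group has no faithful linear representation. In place of the Lie algebra of the hull we use the abelian group $G/G'Z(G)$. Second, the diagonal components of $\varphi^n$ need not be surjective; this happens even for automorphisms \cite[\S5.3]{DV26}. We make them surjective by a central correction, after passing to a further power. A similar passage to powers underlies Hirshon's theorem that $A\times\Z\cong B\times\Z$ forces $A^n\cong B^n$ for some $n$ \cite{Hir75}.

\paragraph{Groups with finitely generated abelianization.} Outside the solvable case, an epimorphism can also move perfect subgroups from one factor to the other. A mild condition on a single factor is enough to control this. Call a subgroup $X\leq G$ a \emph{central factor} if $G=X\,C_G(X)$.

\begin{letterthm}\label{thm:B}
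Let $A$ and $B$ be Hopfian groups with finitely generated abelianizations. Assume that one of the following holds:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $B$ has no non-trivial perfect central factor;
\item $B$ has no infinite chain $N_0<N_1<\cdots$ of normal subgroups in which every $N_{i+1}/N_i$ is non-trivial and perfect.
\end{enumerate}
Then $A\times B$ is Hopfian.
\end{letterthm}

We make no claim about products in which both factors violate both conditions.

\paragraph{Products with a finite group.} Theorem~\ref{thm:B} gives a positive answer to Question 2 when $A$ is finitely generated. In general the answer is negative, even among solvable groups.

\begin{letterthm}\label{thm:C}
There exist a countable, locally finite, solvable Hopfian group $A$ and a solvable group $B$ of order $48$ such that $A\times B$ is not Hopfian.
\end{letterthm}

\paragraph{Applications.} The hypotheses of Theorem~\ref{thm:B} are easy to verify for several familiar classes.

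\begin{lettercor}\label{cor:D}
Let $G_1,\dots,G_r$ be finitely generated Hopfian groups. Assume that each $G_i$ with $i\geq2$ is virtually solvable, is residually solvable, or satisfies \emph{\textbf{Max-n}}. Then $G_1\times\cdots\times G_r$ is Hopfian.
\end{lettercor}

Theorem~\ref{thm:A} also applies to non-Hopfian factors. Let $\mathcal K(G)$ be the subgroup generated by the kernels of all epimorphisms of $G$, so that $G$ is Hopfian precisely when $\mathcal K(G)=1$.

\begin{lettercor}\label{cor:E}
If $G_1,\dots,G_r$ are finitely generated solvable groups, then
\[
\mathcal K(G_1\times\cdots\times G_r)=\mathcal K(G_1)\times\cdots\times\mathcal K(G_r).
\]
\end{lettercor}

\section{Preliminaries}

\paragraph{Notation.} We write $G'$ for the derived subgroup of $G$ and $T(G)$ for the torsion subgroup of $G^{\ab}=G/G'$. We put $V(G)=G/G'Z(G)$. Juxtaposition of maps denotes composition, and $f\cdot g$ denotes the pointwise product. If $f$ and $g$ are homomorphisms with commuting images, then $f\cdot g$ is a homomorphism.

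A homomorphism is \emph{central} if its image lies in the center of the target. Central homomorphisms vanish on the derived subgroup. If two endomorphisms $f,g$ of $G$ agree modulo $Z(G)$, then $f=g\cdot\zeta$ for a central endomorphism $\zeta$.

An epimorphism $\varphi$ of $G$ maps $G'$ onto $G'$ and $Z(G)$ into $Z(G)$. Suppose that $G^{\ab}$ is finitely generated. Finitely generated abelian groups are Hopfian, so $\varphi$ induces automorphisms of $G^{\ab}$, $T(G)$ and $V(G)$. In particular,
\begin{equation}\label{eq:ker}
\Ker\varphi\leq G'.
\end{equation}

\paragraph{Central factors.} Central factors are normal subgroups, and surjective homomorphisms map central factors to central factors. A central factor of a direct factor of $G$ is a central factor of $G$. The next two lemmas are elementary facts of the kind used in the classical theory of direct decompositions \cite{Fit34}.

\begin{lemma}\label{lem:central}
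Let $G=XY$ with $[X,Y]=1$, and let bars denote images in $G/Z(G)$. Then:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $C_G(Y)=XZ(G)$ and $\overline G=\overline X\times\overline Y$;
\item if $X\leq G'Z(G)$, then $X\leq X'Z(G)$, and $X'$ is a perfect central factor of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in X$ and $y\in Y$. If $xy$ centralizes $Y$, then $y$ centralizes both $Y$ and $X$, so $y\in Z(G)$. This gives the first equality. An element of $XZ(G)\cap YZ(G)$ centralizes both $Y$ and $X$, which gives the second.

(2) We have $\overline X\leq\overline G'=\overline X'\times\overline Y'$, so $\overline X=\overline X'$ and $X\leq X'Z(G)$. Taking derived subgroups gives $X'=X''$. Finally, $G=X'\cdot YZ(G)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $X$ be a central factor of $G=A\times B$, with projections $X_A\leq A$ and $X_B\leq B$. Then $X_A$ and $X_B$ are central factors of $A$ and $B$, and
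\[
XZ(G)=X_AZ(A)\times X_BZ(B),\qquad X'=X_A'\times X_B'.
\]
\end{lemma}

\begin{proof}
Put $Y=C_G(X)$. Then $A=X_AY_A$ with $[X_A,Y_A]=1$, and similarly for $B$. By Lemma~\ref{lem:central}(1),
\[
XZ(G)=C_G(Y)=C_A(Y_A)\times C_B(Y_B)=X_AZ(A)\times X_BZ(B).
\]
The last assertion follows by taking derived subgroups.
\end{proof}

\paragraph{Component maps.} Every endomorphism $\psi$ of $A\times B$ has the form
\begin{equation}\label{eq:comp}
\psi(a,b)=\big(\alpha(a)\gamma(b),\ \delta(a)\beta(b)\big)
\end{equation}
for homomorphisms $\alpha\colon A\to A$, $\beta\colon B\to B$, $\gamma\colon B\to A$ and $\delta\colon A\to B$. These satisfy $[\alpha(A),\gamma(B)]=1$ and $[\delta(A),\beta(B)]=1$. If $\psi$ is an epimorphism, then
\begin{equation}\label{eq:onto}
A=\alpha(A)\gamma(B),\quad B=\delta(A)\beta(B),\quad A'=\alpha(A')\gamma(B'),\quad B'=\delta(A')\beta(B').
\end{equation}
In that case Lemma~\ref{lem:split} shows that all four components map central factors to central factors. It also gives
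\begin{equation}\label{eq:indep}
\psi(A')=\alpha(A')\times\delta(A'),\qquad \psi(X')=\gamma(X')\times\beta(X')
\end{equation}
for every central factor $X$ of $B$.

\section{Finitely generated abelian groups}

In this section $M$ is a finitely generated abelian group, written additively, and $T$ is its torsion subgroup.

\subsection{Commuting idempotents}

The first lemma takes over the role of the Krull--Schmidt permutation in \cite{DV26}.

\begin{lemma}\label{lem:idem}
Let $u$ be an automorphism and $e$ an idempotent endomorphism of $M$. If $e$ commutes with $e_n:=u^neu^{-n}$ for all $n\geq0$, then $e$ commutes with a positive power of $u$.
\end{lemma}

\begin{proof}
Conjugating by powers of $u$, we see that the $e_n$ commute pairwise. A direct decomposition of $M$ has at most $d:=\operatorname{rank}M+\log_2|T|$ non-zero summands. Any finitely many commuting idempotents determine a direct decomposition of $M$ such that each of them is the projection onto a sum of some of the summands. Hence the $e_n$ take at most $2^d$ values. If $e_i=e_j$ with $i<j$, then $u^{j-i}$ commutes with $e$.
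\end{proof}

\subsection{Lifting automorphisms}

The second lemma is the usual lifting of units along a conductor square, with the square supplied by Fitting's lemma.

\begin{lemma}\label{lem:unit}
Let $N\leq M$, and let $u$ be an endomorphism of $M$ with $u(N)\leq N$. Assume that $u$ induces automorphisms of $T$ and of $M/N$. Then there are $k\geq1$ and an automorphism $v$ of $M$ such that $v-u^k$ vanishes on $T$ and has image in $N$.
\end{lemma}

\begin{proof}
The commutative ring $S=\Z[u]\subset\operatorname{End}(M)$ has finitely generated additive group, and it preserves $T$ and $N$. Let $\bar u$ be the induced automorphism of $T\oplus M/N$. By the Cayley--Hamilton theorem, $\bar u^{-1}$ satisfies a monic equation over $\Z$. Therefore $\bar u^{-1}=q(\bar u)$ for some integer polynomial $q$. Put $j=1-uq(u)$. Every element of $jS$ vanishes on $T$ and has image in $N$.

Choose $m\geq1$ such that $j^m$ and $j^{2m}$ have the same annihilator $K$ in $S$. Then $j^mS\cap K=0$. Since $j^mS\cong S/K$, comparing ranks shows that the ring $S/(j^mS+K)$ is finite. The element $u$ is invertible modulo $j$, hence modulo $j^m$, and hence in this finite ring. So there is a $k\geq1$ with
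\[
u^k=1+y+z,\qquad y\in j^mS,\quad z\in K.
\]
Put $v=u^k-y=1+z$. Then $v$ is invertible modulo $j^m$, say $1-va\in j^mS$ with $a\in S$. As $1-v\in K$, we obtain $(1-va)(1-v)=0$, that is, $v(1+a-va)=1$. Thus $v$ is an automorphism, and $v-u^k=-y\in jS$.
\end{proof}

\section{Groups with finitely generated abelianization}

\subsection{Mixing and central corrections}

We now lift the two lemmas to groups. The first one restricts the off-diagonal components of a power of an epimorphism.

\begin{proposition}\label{prop:mix}
Let $A$ and $B$ have finitely generated abelianizations, and let $\varphi$ be an epimorphism of $G=A\times B$. There is an $n_0\geq1$ such that, for every positive multiple $n$ of $n_0$, the components \eqref{eq:comp} of $\psi=\varphi^n$ satisfy:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\gamma(B)\leq A'Z(A)$ and $\delta(A)\leq B'Z(B)$;
\item $\alpha$ and $\beta$ induce the identity on $T(A)$ and $T(B)$, while $\delta$ and $\gamma$ induce zero on these groups.
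\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be the automorphism of $V(G)=V(A)\oplus V(B)$ induced by $\varphi$, and let $e$ be the projection onto $V(A)$. For $n\geq0$, the subgroups $\varphi^n(A)$ and $\varphi^n(B)$ are central factors of $G$. Their images in $V(G)$ are $u^nV(A)$ and $u^nV(B)$, and these are $e$-invariant by Lemma~\ref{lem:split}. They are also the image and the kernel of $u^neu^{-n}$. Hence $e$ commutes with $u^neu^{-n}$.

By Lemma~\ref{lem:idem}, some positive power of $u$ preserves $V(A)$ and $V(B)$. Choose $n_0$ such that $u^{n_0}$ does so and $\varphi^{n_0}$ induces the identity on the finite group $T(G)=T(A)\oplus T(B)$. These two properties pass to powers, and they are (1) and (2).
\end{proof}

The second lemma shows that the following endomorphisms are essentially surjective.

\begin{definition}
An endomorphism $f$ of a group $A$ is \emph{admissible} if $f(A')=A'$, if $f(A)A'Z(A)=A$, and if $f$ induces the identity on $T(A)$.
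\end{definition}

\begin{proposition}\label{prop:correct}
Let $f$ be an admissible endomorphism of a group $A$ with finitely generated abelianization. Then:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item There is a $k_0\geq1$ such that, for every positive multiple $k$ of $k_0$, the map $f^k\cdot\eta$ is an epimorphism of $A$ for some central endomorphism $\eta$.
\item If $A$ is Hopfian, then $f|_{A'}$ is an automorphism of $A'$, and its inverse extends to an endomorphism of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $f(A)Z(A)=A$, and therefore $f(Z(A))\leq Z(A)$. Let $M=A^{\ab}$, let $N$ be the image of $Z(A)$ in $M$, and let $u$ be the endomorphism of $M$ induced by $f$. It preserves $N$ and is the identity on $T(A)$. On $M/N$ it is surjective, hence bijective. Take $k_0$ and $v$ from Lemma~\ref{lem:unit}.

The difference $v-u^{k_0}$ is a homomorphism from the free abelian group $M/T(A)$ to $N$. It therefore lifts to $Z(A)$, and so it is induced by a central endomorphism $\eta$ of $A$. The endomorphism $h=f^{k_0}\cdot\eta$ maps $A'$ onto $A'$ and induces $v$ on $A^{\ab}$. Hence $h$ is an epimorphism. For $i\geq1$, the epimorphism $h^i$ agrees with $f^{k_0i}$ modulo $Z(A)$, which proves (1).

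(2) Now $h$ is an automorphism, and it agrees with $f^{k_0}$ on $A'$. So $f|_{A'}$ is bijective, and $f^{k_0-1}h^{-1}$ extends its inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:mix} to each of the decompositions $G=G_i\times\prod_{j\neq i}G_j$, and let $\psi$ be a positive power of $\varphi$ that works for all of them. A solvable group has no non-trivial perfect subgroup. So Lemma~\ref{lem:central}(2) shows that all off-diagonal components of $\psi$ are central. Thus $\psi$ agrees modulo $Z(G)$ with $\Diag(\alpha_1,\dots,\alpha_r)$, where the $\alpha_i$ are its diagonal components.

Since $\psi$ is surjective, $\alpha_i(G_i)Z(G_i)=G_i$. This implies $\alpha_i(G_i')=G_i'$ and $\alpha_i(Z(G_i))\leq Z(G_i)$. Together with Proposition~\ref{prop:mix}(2), it shows that $\alpha_i$ is admissible. By Proposition~\ref{prop:correct}(1), there are a common $k\geq1$ and central endomorphisms $\eta_i$ such that every $\theta_i=\alpha_i^k\cdot\eta_i$ is an epimorphism of $G_i$. The maps $\psi^k$ and $\theta=\Diag(\theta_1,\dots,\theta_r)$ agree modulo $Z(G)$. Hence $\psi^k=\theta\cdot\zeta$ with $\zeta$ central.

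By \eqref{eq:ker}, the kernels of $\psi^k$ and $\theta$ lie in $G'$, where the two maps coincide. So the kernels are equal. If every $G_i$ is Hopfian, it follows that $\psi^k$ is injective, and hence so is $\varphi$. Conversely, an epimorphism of $G_i$ extends by the identity to an epimorphism of $G$ with the same kernel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Here the off-diagonal components need not be central, and $\alpha$ need not map $A'$ onto $A'$. We replace $\alpha$ by a first return map, which follows the part of $A$ that is sent into $B$ until it comes back to $A$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\varphi$ be an epimorphism of $A\times B$, and let $\psi$ be a power of $\varphi$ as in Proposition~\ref{prop:mix}. By \eqref{eq:ker}, it suffices to show that $\psi$ is injective on $A'\times B'$.

For $i\geq0$, put $P_i=\beta^i\delta(A')$. This is the derived subgroup of the central factor $\beta^i\delta(A)$ of $B$. By Lemma~\ref{lem:central}(2), $P_0$ is a perfect central factor of $B$, so every $P_i$ is perfect. Applying $\beta^i$ to $[\delta(A),\beta(B)]=1$ shows that the subgroups $\beta^i\delta(A)$ commute pairwise. Formulas \eqref{eq:onto} and \eqref{eq:indep} give
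\begin{equation}\label{eq:P}
\beta^i(B')=P_i\,\beta^{i+1}(B'),\qquad\psi(P_i)=\gamma(P_i)\times P_{i+1}.
\end{equation}

\medskip
\noindent\textit{Step 1. There is a $k\geq0$ such that $P_k=1$ and $\gamma\beta^k(B')=1$.}

Suppose first that $P_k=1$ for some $k$, and put $Q=\beta^k(B')$. By \eqref{eq:P} and \eqref{eq:indep},
\begin{equation}\label{eq:Q}
\beta(Q)=Q,\qquad\psi(Q)=\gamma(Q)\times Q.
\end{equation}
In particular, every element of $\gamma(Q)$ has the form $\gamma(q)$ with $q\in Q$ and $\beta(q)=1$.

Under hypothesis (a) we have $P_0=1$, so we may take $k=0$ and $Q=B'$. Then $\beta$ is admissible by \eqref{eq:Q}, \eqref{eq:onto} and Proposition~\ref{prop:mix}. By Proposition~\ref{prop:correct}(2) it is injective on $Q$. Hence $\gamma(Q)=1$.

Now assume (b). The normal subgroups $P_0P_1\cdots P_i$ form an ascending chain with perfect quotients. If two consecutive terms coincide, say $P_k\leq P_0\cdots P_{k-1}$, then $P_k$ is abelian and hence trivial. So (b) provides a $k$ with $P_k=1$. The subgroup $\gamma\beta^k(B)$ is a central factor of $A$ contained in $A'Z(A)$. Its derived subgroup $\gamma(Q)$ is therefore perfect, by Lemma~\ref{lem:central}(2). Consider the normal subgroups
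\[
N_i=Q\cap\bigcap_{j\geq i}\Ker(\gamma\beta^j),\qquad i\geq0,
\]
of $B$. The map $\gamma\beta^i\colon N_{i+1}\to\gamma(Q)$ has kernel $N_i$. It is surjective: by \eqref{eq:Q}, each element of $\gamma(Q)$ equals $\gamma\beta^i(q)$ for some $q\in Q$ with $\beta^{i+1}(q)=1$, and such a $q$ lies in $N_{i+1}$. Thus $N_{i+1}/N_i\cong\gamma(Q)$ for all $i$, and (b) forces $\gamma(Q)=1$.

\medskip
\noindent\textit{Step 2. The return map on $A$.}

Put $D_i=\gamma(P_i)$ and $D=\gamma(B')$. By \eqref{eq:P} and Step 1, we have $D=D_0\cdots D_{k-1}$. Define
\[
f=\alpha\cdot(\gamma\delta)\cdot(\gamma\beta\delta)\cdots(\gamma\beta^{k-1}\delta)\colon A\longrightarrow A,
\]
where $f=\alpha$ and $D=1$ if $k=0$. The factors in this pointwise product have pairwise commuting images, so $f$ is an endomorphism. Its restriction to $A'$ is the composition
\[
A'\longrightarrow\alpha(A')\times P_0\longrightarrow\alpha(A')\times D_0\times P_1\longrightarrow\cdots\longrightarrow\alpha(A')\times D_0\times\cdots\times D_{k-1}\longrightarrow A'.
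\]
Here the products are external, the last arrow is multiplication, and every other arrow applies $\psi$ to the rightmost factor. We omitted the trivial factor $P_k$. All arrows are surjective, by \eqref{eq:indep}, \eqref{eq:P} and \eqref{eq:onto}. Thus $f(A')=A'$.

Since $\gamma(B)\leq A'Z(A)$, we have $f(A)A'Z(A)=\alpha(A)A'Z(A)=A$. Since $\delta$ induces zero on $T(A)$, the map $f$ induces the identity on $T(A)$. So $f$ is admissible. As $A$ is Hopfian, Proposition~\ref{prop:correct}(2) shows that $f|_{A'}$ is bijective. Every arrow above is therefore an isomorphism. In particular,
\begin{equation}\label{eq:stepA}
\psi|_{A'}\text{ is injective},\qquad\alpha(A')\cap D=1.
\end{equation}
Moreover, the arrows after the first one carry $1\times P_0$ onto $D$. Let $\rho$ be an endomorphism of $A$ that extends $(f|_{A'})^{-1}$. Then $\delta\rho$ maps $D$ isomorphically onto $P_0$.

\medskip
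\noindent\textit{Step 3. The return map on $B$.}

Since $\delta(A)$ and $\beta(B)$ commute, $g=(\delta\rho\gamma)\cdot\beta$ is an endomorphism of $B$. Its restriction to $B'$ is the composition
\[
B'\overset{\psi}{\longrightarrow}D\times\beta(B')\overset{\delta\rho\times\mathrm{Id}}{\longrightarrow}P_0\times\beta(B')\longrightarrow B',
\]
where the last arrow is multiplication. These arrows are surjective, by \eqref{eq:indep}, Step 2 and \eqref{eq:onto}. Also, $\delta(A)\leq B'Z(B)$, and $\gamma$ induces zero on $T(B)$. So $g$ is admissible, exactly as in Step 2. As $B$ is Hopfian, all three arrows are isomorphisms. Hence
\begin{equation}\label{eq:stepB}
\psi|_{B'}\text{ is injective},\qquad P_0\cap\beta(B')=1.
\end{equation}

Finally, let $(a,b)\in A'\times B'$ lie in $\Ker\psi$. Then $\alpha(a)\gamma(b)=1$ and $\delta(a)\beta(b)=1$. By the trivial intersections in \eqref{eq:stepA} and \eqref{eq:stepB}, all four of these elements are trivial. Thus $\psi(a,1)=\psi(1,b)=1$, and $a=b=1$.
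\end{proof}

\section{The finite generation assumption}

This section proves Theorem~\ref{thm:C}. We build $A$ by gluing finite groups along a common center. Two families of these finite groups force every epimorphism of $A$ to act as a translation of an index set $\Z$. A third family creates a parity obstruction to non-zero translations, and the factor $B$ removes that obstruction.

\subsection{The construction}

\begin{example}\label{ex:blocks}
\textit{For $\ell\in\{3,5,11\}$ we construct a finite solvable group $X_\ell$ with the following properties:}
\begin{enumerate}[label=(\roman*)]
\item $Z(X_\ell)$ has order $2$, and $X_\ell$ is generated by its elements of odd order;
\item $\overline X_\ell=X_\ell/Z(X_\ell)$ is centerless and directly indecomposable, and its proper quotients are abelian;
\item $\overline X_\ell$ has order $2^{\ell-1}\ell$.
\end{enumerate}

For these primes, $2$ is a primitive root modulo $\ell$. So a primitive $\ell$-th root of unity $\omega$ in characteristic $2$ generates the field $F$ of order $2^{\ell-1}$. The involutory automorphism $x\mapsto\bar x$ of $F$ sends $\omega$ to $\omega^{-1}$. Let $\Tr$ be the trace from $F$ to $\mathbb F_2$, and let $E$ be the set $F\times\mathbb F_2$ with multiplication
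\[
(x,a)(y,b)=\big(x+y,\ a+b+\Tr(\omega x\bar y)\big).
\]
This is a central extension of $F$ by $\mathbb F_2$. Its commutator form $\Tr((\omega+\bar\omega)x\bar y)$ is non-zero, so $E'=0\times\mathbb F_2$. The map $(x,a)\mapsto(\omega x,a)$ is an automorphism of $E$ of order $\ell$. Let $X_\ell=E\rtimes C_\ell$ be the corresponding semidirect product.

The subgroup $E'$ is central in $X_\ell$, and $X_\ell/E'=F\rtimes C_\ell$. Here $C_\ell$ acts faithfully and irreducibly on $F$. Therefore $F\rtimes C_\ell$ is centerless and has $F$ as its only minimal normal subgroup. This gives $Z(X_\ell)=E'$, as well as (ii) and (iii). Finally $X_\ell'=E$, so $X_\ell$ has no non-trivial quotient of $2$-power order. This proves (i).\hfill$\triangle$
\end{example}

\paragraph{The center.} Let $W$ be the abelian group, written additively, with generators $u_n,w_n$ for $n\in\Z$ and relations
\[
4u_n=2w_n=0\quad(n\in\Z),\qquad 2u_n=w_n\quad(n\geq0).
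\]
Put
\[
c_n=\begin{cases}2u_n+w_n&\text{if }n<0,\\ w_n&\text{if }n\geq0.\end{cases}
\]
The subgroup $\Omega=\{x\in W\mid 2x=0\}$ is an $\mathbb F_2$-vector space with basis
\begin{equation}\label{eq:basis}
\{w_n\mid n\in\Z\}\cup\{c_n\mid n<0\}.
\end{equation}
Its subspace $2W$ is spanned by the elements $2u_n=c_n+w_n$ for $n<0$ and $2u_n=w_n$ for $n\geq0$.

\paragraph{The group $A$.} For each $n\in\Z$, take a copy $P_n$ of $X_3$, a copy $Q_n$ of $X_5$ and a copy $R_n$ of $X_{11}$. We call these groups the \emph{blocks}. Let $A$ be the quotient of the restricted direct product of $W$ and all the blocks obtained by identifying
\[
\text{the central involutions of }P_n,\ Q_n,\ R_n\quad\text{with}\quad c_n,\ \ w_n,\ \ w_n+w_{n+1},
\]
respectively. These elements of $W$ have order $2$, so $W$ and each block embed in $A$. The group $A$ is countable, locally finite and solvable. The quotient $\overline A=A/W$ is the restricted direct product of the centerless groups $\overline X$, where $X$ runs over the blocks. Hence $Z(A)=W$. If $A_0$ is the subgroup generated by the blocks, then $A=A_0W$ and $A_0\cap W=\Omega$.

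\paragraph{The group $B$.} Let $B$ be the central product of a copy $P$ of $X_3$ and a cyclic group $\langle u\rangle$ of order $4$, in which the central involution of $P$ is identified with $2u$. Then $B$ is solvable of order $48$.

\subsection{Proof of Theorem~\ref{thm:C}}

The theorem follows from the next two propositions.

\begin{proposition}
The group $A\times B$ is not Hopfian.
\end{proposition}

\begin{proof}
Define an endomorphism $\varphi$ of $W\oplus\langle u\rangle$ by
\[
w_n\mapsto w_{n+1}\quad(n\in\Z),\qquad u_n\mapsto u_{n+1}\quad(n\neq-1),\qquad u_{-1}\mapsto u_0+u,\qquad u\mapsto u_0.
\]
These assignments respect the defining relations. They give $\varphi(c_n)=c_{n+1}$ for $n\neq-1$, as well as
\[
\varphi(c_{-1})=2u_0+2u+w_0=2u,\qquad\varphi(2u)=2u_0=c_0.
\]
So $\varphi$ is compatible with the canonical isomorphisms
\[
Q_n\to Q_{n+1},\qquad R_n\to R_{n+1},\qquad P_n\to P_{n+1}\ \ (n\neq-1),\qquad P_{-1}\to P,\qquad P\to P_0.
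\]
Together these maps define an endomorphism $\varphi$ of $A\times B$. Its image contains $P$, every block, every $w_n$ and every $u_n$. It also contains $u=\varphi(u_{-1}-u)$. Hence $\varphi$ is surjective. The non-zero element $w_{-1}+2u$ lies in its kernel.
\end{proof}

\begin{proposition}
The group $A$ is Hopfian.
\end{proposition}

\begin{proof}
Let $f$ be an epimorphism of $A$. Then $f(W)\leq W$, so $f$ induces an epimorphism of $\overline A$.

\medskip
\noindent\textit{Step 1. Each block is either killed by $f$ or mapped isomorphically onto a block. Each block is the image of exactly one block, which has the same order.}

Let $X$ be a block, and let $K$ be the image of $f(X)$ in $\overline A$. It is a central factor of $\overline A$. For any block $Y$, apply Lemma~\ref{lem:split} to the decomposition of the centerless group $\overline A$ into $\overline Y$ and the product of the remaining factors. This shows that the projection of $K$ to $\overline Y$ is contained in $K$ and is a central factor of $\overline Y$. By Lemma~\ref{lem:central}(1) it is a direct factor of $\overline Y$, so it equals $1$ or $\overline Y$. Thus $K$ is the product of some of the groups $\overline Y$. It is also a quotient of $\overline X$. By Example~\ref{ex:blocks}, either $K=1$, or $K=\overline Y$ for a single block $Y$ of the same order as $X$.

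Recall that $W$ is a $2$-group and that blocks are generated by elements of odd order. If $K=1$, then $f(X)\leq W$, so $f(X)=1$. If $K=\overline Y$, then $f(X)W=YW$. The subgroups $f(X)$ and $Y$ are both normal in this group with a $2$-group as quotient. Each of them is therefore the subgroup generated by its elements of odd order, and $f(X)=Y$.

Distinct blocks commute, so they cannot have the same non-abelian image. Every block occurs as an image because $f$ is surjective on $\overline A$. This proves Step 1.

It follows that $f(A_0)=A_0$. Surjectivity on $A/A_0\cong W/\Omega$ gives $f(W)+\Omega=W$. After doubling, we obtain
\begin{equation}\label{eq:double}
f(2W)=2W.
\end{equation}

\medskip
\noindent\textit{Step 2. There is a $k\geq0$ with $f(w_n)=w_{n+k}$ for all $n$.}

By Step 1, each $f(w_n)$ is $0$ or some $w_m$, and each $f(w_n+w_{n+1})$ is $0$ or some $w_m+w_{m+1}$. Hence $f(w_n)=0$ if and only if $f(w_{n+1})=0$. Some block $Q_n$ is not killed, so none of them is. Thus $f(w_n)=w_{\sigma(n)}$ for a permutation $\sigma$ of $\Z$. Since $\sigma$ is injective, $f(w_n+w_{n+1})\neq0$. So no block $R_n$ is killed, and $|\sigma(n+1)-\sigma(n)|=1$ for all $n$. It follows that $\sigma(n)=\pm n+k$ for a fixed sign and a fixed $k\in\Z$.

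For $n\geq0$ we have $f(c_n)=w_{\sigma(n)}\neq0$. So $f(P_n)=P_m$ for some $m$ with $c_m=w_{\sigma(n)}$. By \eqref{eq:basis}, this forces $m=\sigma(n)\geq0$. As this holds for all $n\geq0$, we conclude that $\sigma(n)=n+k$ with $k\geq0$.

\medskip
\noindent\textit{Step 3. We have $k=0$.}

We have just seen that $f(P_n)=P_{n+k}$ for $n\geq0$. Let $n<-k$. Then
\[
f(c_n)+w_{n+k}=f(2u_n)\in2W,
\]
and $f(c_n)$ is $0$ or some $c_m$. For $j<0$, an element of $2W$ has the same coefficient at $c_j$ as at $w_j$ in the basis \eqref{eq:basis}. Taking $j=n+k$, we find $f(c_n)=c_{n+k}$. Thus $f(P_n)=P_{n+k}$ in this case as well.

By Step 1, the $k$ blocks $P_0,\dots,P_{k-1}$ must be images of the $k$ remaining blocks $P_{-k},\dots,P_{-1}$. Hence for $-k\leq n<0$ we have $f(c_n)=w_{\tau(n)}$ with $0\leq\tau(n)<k$. Altogether,
\[
f(2u_n)=\begin{cases}c_{n+k}+w_{n+k}&\text{if }n<-k,\\ w_{\tau(n)}+w_{n+k}&\text{if }-k\leq n<0,\\ w_{n+k}&\text{if }n\geq0.\end{cases}
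\]
Let $\lambda\colon\Omega\to\mathbb F_2$ be the sum of the coefficients at $w_0,\dots,w_{k-1}$. In all three cases $\lambda(f(2u_n))=0$. By \eqref{eq:double}, $\lambda$ vanishes on $2W$. If $k\geq1$, this contradicts $\lambda(2u_0)=\lambda(w_0)=1$.

\medskip
So $k=0$. Then $f$ fixes the basis \eqref{eq:basis} of $\Omega$, and hence $f$ is injective on the $2$-group $W$. No block is killed, so Step 1 shows that $f$ is also injective on $A/W$. Therefore $f$ is injective.
\end{proof}

\section{Applications}

\subsection{Hopfian direct products}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By induction on $r$, it suffices to check that a group $B$ in one of the three classes satisfies (a) or (b) of Theorem~\ref{thm:B}. A residually solvable group has no non-trivial perfect subgroup, so it satisfies (a). A group with \textbf{Max-n} satisfies (b).

Now let $B$ have a solvable normal subgroup $S$ of finite index, and let $N_0\leq N_1$ be normal subgroups of $B$. If $N_0S=N_1S$, then $N_1=N_0(N_1\cap S)$, so $N_1/N_0$ is solvable. A chain as in (b) would therefore map to an infinite strictly ascending chain in the finite group $B/S$. Hence $B$ satisfies (b).
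\end{proof}

\subsection{Kernels of epimorphisms}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Put $G=G_1\times\cdots\times G_r$. Extending epimorphisms of $G_i$ by the identity shows that $\mathcal K(G_i)\leq\mathcal K(G)$. Conversely, let $\varphi$ be an epimorphism of $G$. With the notation of Theorem~\ref{thm:A},
\[
\Ker\varphi\leq\Ker\varphi^n=\Ker\theta_1\times\cdots\times\Ker\theta_r\leq\mathcal K(G_1)\times\cdots\times\mathcal K(G_r).\qedhere
\]
\end{proof}

\begin{thebibliography}{BCM06}\small
\bibitem[BMS]{BMS} G.~Baumslag, A.~G.~Myasnikov and V.~Shpilrain, \emph{Open problems in combinatorial and geometric group theory}, online list, section ``Solvable groups'', \texttt{shpilrain.ccny.cuny.edu/gworld/problems/probsol.html}.
\bibitem[Bid08]{Bid08} J.~N.~S.~Bidwell, \emph{Automorphisms of direct products of finite groups II}, Arch. Math. 91 (2008).
\bibitem[BCM06]{BCM06} J.~N.~S.~Bidwell, M.~J.~Curran and D.~J.~McCaughan, \emph{Automorphisms of direct products of finite groups}, Arch. Math. 86 (2006).
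\bibitem[Cor65]{Cor65} A.~L.~S.~Corner, \emph{Three examples on hopficity in torsion-free abelian groups}, Acta Math. Acad. Sci. Hungar. 16 (1965).
\bibitem[DV26]{DV26} J.~Der\'e and K.~Vandermeersch, \emph{Automorphisms and monomorphisms of direct products of virtually solvable minimax groups}, arXiv:2602.24167 (2026).
\bibitem[DN70]{DN70} I.~M.~S.~Dey and H.~Neumann, \emph{The Hopf property of free products}, Math. Z. 117 (1970).
\bibitem[Fit34]{Fit34} H.~Fitting, \emph{\"Uber die direkten Produktzerlegungen einer Gruppe in direkt unzerlegbare Faktoren}, Math. Z. 39 (1934).
\bibitem[Hal61]{Hal61} P.~Hall, \emph{The Frattini subgroups of finitely generated groups}, Proc. London Math. Soc. (3) 11 (1961).
\bibitem[Hir69]{Hir69} R.~Hirshon, \emph{Some theorems on hopficity}, Trans. Amer. Math. Soc. 141 (1969).
\bibitem[Hir70]{Hir70} R.~Hirshon, \emph{On Hopfian groups}, Pacific J. Math. 32 (1970).
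\bibitem[Hir71]{Hir71} R.~Hirshon, \emph{The center and the commutator subgroup in hopfian groups}, Ark. Mat. 9 (1971).
\bibitem[Hir72]{Hir72} R.~Hirshon, \emph{The direct product of a Hopfian group with a group with cyclic centre}, Ark. Mat. 10 (1972).
\bibitem[Hir75]{Hir75} R.~Hirshon, \emph{The cancellation of an infinite cyclic group in direct products}, Arch. Math. 26 (1975).
\bibitem[Mal40]{Mal40} A.~I.~Mal'cev, \emph{On isomorphic matrix representations of infinite groups}, Mat. Sbornik 8 (1940).
\bibitem[TJ74]{TJ74} J.~M.~Tyrer Jones, \emph{Direct products and the Hopf property}, J. Austral. Math. Soc. 17 (1974).
\end{thebibliography}

\end{document}
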